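\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Zc}{\check{Z}}
\newcommand{\uk}{\underline{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of Rozansky's rationality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kricker's theorem that the LMO invariant of a knot in
an integral homology sphere has a rational loop expansion, with the Alexander
polynomial as denominator. We realise the LMO integral as the leading
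coefficient of a polynomial in an auxiliary variable. This polynomial is summed
by a geometric series, and its leading coefficient exhibits the wheels and the
rational labels together. We also give a short proof of the formula for the
Kontsevich integral of the Hopf link, so that only the definition of the LMO
invariant and the standard properties of the Kontsevich integral are assumed.
\end{abstract}

\maketitle

\section{Introduction}

In 1999 Rozansky conjectured that the terms of the Kontsevich integral of a knot
with a given number of loops can be summed to rational functions \cite{Roz}.
Kricker proved this the following year, for knots in any integral homology
sphere \cite{K}. This paper gives a simpler proof of his theorem. We begin with
the notation needed to state it.

Let $\CB(k)$ be the completed space of uni-trivalent diagrams with legs labelled
$k$, modulo AS and IHX. Components without legs are allowed. Products and
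exponentials of such diagrams refer to disjoint union.

A {\bf generating diagram} is a vertex-oriented trivalent graph, each edge of
which is directed and carries a label $f=\sum f_jk^j\in\Q[[k]]$. It stands for
an element of $\CB(k)$: the label is expanded linearly, and $k^j$ means $j$ legs
labelled $k$ attached along one side of the edge. Thus consecutive labels
multiply, and reversing an edge replaces $f(k)$ by $f(-k)$. The {\bf gd-degree}
of a generating diagram is half the number of its vertices before expansion.

Let $K$ be a knot in an integral homology three-sphere $M$. Write $A(t)$ for its
Alexander polynomial, normalised by $A(t)=A(t^{-1})$ and $A(1)=1$.

\begin{definition}
The space of labels is
\[
L_{(M,K)}=\{P(e^k)/A(e^k)\ :\ P\in\Q[t,t^{-1}]\}\subset\Q[[k]].
\]
\end{definition}

\begin{definition}
Let $\omega_j$ be the wheel with $j$ legs, which is zero for odd $j$. For
$f=\sum_{j\geq1}f_jk^j$ put $\omega(f)=\sum f_j\omega_j$. Set
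\[
\nu(k)=\exp\omega\Bigl(\frac12\log\frac{\sinh(k/2)}{k/2}\Bigr),
\qquad
Wh(M,K)=\nu(k)\exp\omega\Bigl(-\frac12\log A(e^k)\Bigr).
\]
\end{definition}

We normalise the Le--Murakami--Ohtsuki invariant \cite{LMO} as in \cite{K}, so
that $Z^{LMO}(S^3,K)$ is the Kontsevich integral of $K$.

\begin{theorem}[Kricker]\label{main}
For a zero-framed knot $K$ in an integral homology three-sphere $M$,
\[
Z^{LMO}(M,K)=Wh(M,K)\,\exp\Bigl(\sum_{m\geq1}r^{(m)}\Bigr)\in\CB(k),
\]
where each $r^{(m)}$ is a finite rational combination of connected generating
diagrams of gd-degree $m$ with all labels in $L_{(M,K)}$.
\end{theorem}

The known proof is that of \cite{K}. Garoufalidis and Kricker \cite{GK} extended
it to boundary links, and also proved an invariance statement which is not our
concern here. For a recent account see \cite{Y}. That proof starts from a
surgery presentation in the complement of an unknot, and from the formula of
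Bar-Natan, Le and Thurston for the Hopf link \cite{BLT}. We keep this starting
point. The known proof goes on to construct an invariant in the solid torus with
values in new spaces of diagrams. It then completes the square, using the
integration theory of \cite{A2,A3}. This leaves an undetermined factor, which is
identified by the Melvin--Morton--Rozansky theorem in \cite{K} and by a separate
``wheels identity'' in \cite{GK}.

Here the new spaces are not needed, and the other two steps are replaced by one
direct calculation, Theorem \ref{gauss}. The proof of Theorem \ref{main} is
complete at the end of Section \ref{ratsect}, given the Hopf link formula.
Section \ref{hopfsect} proves that formula as well. It does so by comparing the
doubles of the $+1$- and $-1$-framed unknots, which avoids the connected cablings
of \cite{BLT} and any prior evaluation of the unknot.

As far as we know, this comparison and the proof of Theorem \ref{gauss} are new.
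The supporting arguments are adapted from earlier work. Section \ref{threadsect}
follows Kricker's ideas, but keeps labelled diagrams inside the ordinary diagram
spaces, as Yamaguchi does in \cite[Section 5]{Y}. The count in Lemma \ref{top} is
the usual reason why the relation $P_{n+1}$ of \cite{LMO} is redundant in low
degree. Summing chains and cycles is a standard manipulation of Feynman
diagrams. The sources for Section \ref{hopfsect} are given there.

\section{The outline}

\subsection{Special surgery presentations}\label{pressect}

The pair $(M,K)$ is obtained from $(S^3,U)$, with $U$ the zero-framed unknot, by
surgery on a framed link $L=L_1\cup\dots\cup L_\mu$ whose components have linking
number zero with $U$. We recall the classical argument. Take any surgery
presentation of $M$, with $K$ in its complement. The linking matrix is
unimodular, so by sliding $K$ over the surgery curves we can make its linking
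numbers with them zero. Now unknot $K$ by crossing changes. Each is effected by a
$\pm1$ surgery on a small circle having linking number zero with $K$. Since all
these linking numbers vanish, the zero framings of $U$ and $K$ correspond.

Let $\Lambda$ be the linking matrix of $L$, so that $\det\Lambda=\pm1$. Make $U$
the boundary of a horizontal disc transverse to $L$. Pull an arc of each $L_i$
into a ball missing the disc, and remove the ball. This exhibits $L$ as the
closure of a string link $T$, with
\begin{equation}\label{pres}
T\cup U=T_1\circ(1\otimes H_w)\circ T_2 .
\end{equation}
Here $T_1$ and $T_2$ are $q$-tangles, and $H_w$ is a row $w$ of vertical strands
encircled by $U$. We arrange that an upward strand links $U$ positively.

\subsection{The plan}

Section \ref{threadsect} shows that the Kontsevich integral of $T\cup U$ is, apart
from a factor $\nu(k)$, a Gaussian with labels in $\Q[e^k,e^{-k}]$. The matrix
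$W$ of its quadratic part has determinant $\pm A(e^k)$.

The LMO integral selects the terms with exactly $2n$ legs on each $L_i$, and
joins those legs in pairs. The selection is what makes it awkward to calculate.
So we pair off the legs of \emph{all} terms, and record the number of pairs with
a variable $s$. Section \ref{lmosect} shows that the LMO integral is the leading
coefficient of the result. Section \ref{surgsect} calculates that result: chains
of struts sum to $(s^{-1}-W)^{-1}$, and cycles of struts sum to
$-\frac12\log\det(1-sW)$. As $s\to\infty$, the chains give the rational labels
and the cycles give the wheels.

\subsection{Notation and conventions}

Let $X=\{x_1,\dots,x_\mu\}$ be a set of {\bf colours} for the strands of $T$.
Diagrams with legs labelled by $X$ and $k$ span $\CB(X,k)$. When there is a
skeleton we write $\CA$ in place of $\CB$. All spaces are completed by degree.
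Symmetrisation $\chi$ identifies a label with an interval of the skeleton, and
its inverse is $\sigma$ \cite{BN}. It also identifies an underlined label $\uk$
with a circle \cite{A2}. The underline imposes the {\bf link relations}: the sum
of the ways of attaching a distinguished leg next to a $k$-leg is zero. One has
$\CB(\uk)=\CB(k)$.

From now on a generating diagram may also have legs, coloured by $X$ or lying on
a skeleton, and these count towards its gd-degree. A {\bf strut} is a component
consisting of one edge and two legs. We fix the side on which $k$-legs are
attached as follows. If $y$ is a leg directed towards the skeleton, and products
are read along the skeleton, then STU says that $ky-yk$ is $y$ with label $k$.

Let $Z$ be the framed Kontsevich integral of $q$-tangles, defined with an even
rational associator. Its values on links do not depend on this choice. We use
the following standard properties \cite{LM1,LM2}; see also
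\cite[Sections 2 and 3]{BLT}.

\begin{itemize}
\item[(Z1)] $Z$ respects composition and tensor product. Its degree one part has
a chord at each crossing, with coefficient half the sign of the crossing.
\item[(Z2)] The values of $Z$ are group-like, and have group-like representatives
with the closed components cut open. Composites of group-like elements are
group-like. The map $\sigma$ takes a group-like element to the exponential of a
series of connected diagrams.
\item[(Z3)] Replacing a component $x$ by $r$ parallels, reversing it, and deleting
it act on $\sigma Z$ by $x\mapsto x_1+\dots+x_r$, $x\mapsto-x$ and $x\mapsto0$
respectively.
\item[(Z4)] Adding one to the framing of a component multiplies by $\exp(c/2)$ on
that component, where $c$ is an isolated chord. Closing a tangle with a single
open strand multiplies by $Z(U)$ on that strand.
\end{itemize}

\section{Threading}\label{threadsect}

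\subsection{The winding matrix}

The {\bf height} $h(p)$ of a point $p\in T$ is the signed number of passages
through the disc between the start of its strand and $p$. Both ends of every
strand have height zero.

\begin{definition}
Take a blackboard-framed diagram of the form \eqref{pres}. The {\bf winding
matrix} is
\[
W_{ij}(t)=\frac12\sum_{(p,q)}\sgn(p,q)\,t^{h(q)-h(p)} .
\]
The sum is over ordered pairs of distinct points, $p$ on strand $i$ and $q$ on
strand $j$, which form a crossing, and $\sgn(p,q)$ is the sign of that crossing.
\end{definition}

Clearly $W_{ij}(t)=W_{ji}(t^{-1})$ and $W(1)=\Lambda$. The next lemma is the
classical surgery calculation of the Alexander polynomial
\cite[Section 7C]{Rol}.

\begin{lemma}\label{alex}
$\det W(t)=\det\Lambda\cdot A(t)$.
\end{lemma}

\begin{proof}
Cut the complement of $U$ along the disc and stack copies of it. This gives its
infinite cyclic cover, a copy of $\R^3$ with deck transformation $\tau$. Let
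$\tilde L_i$ be the lift of $L_i$ on which each point $p$ lies in sheet $h(p)$.
Cutting and stacking the diagram in the same way, a crossing $(p,q)$ lifts to a
crossing of $\tau^m\tilde L_i$ with $\tilde L_j$ exactly when $m=h(q)-h(p)$. So
the coefficient of $t^m$ in $W_{ij}$ is the linking number of these two curves,
or the framing if they coincide.

The infinite cyclic cover of $M-K$ results from surgery on all the lifts. Its
first homology is generated by their meridians, with a relation for each framing
curve. It is therefore presented by $W(t)$, and $\det W(t)=\pm t^lA(t)$. Symmetry
under $t\mapsto t^{-1}$ gives $l=0$, and setting $t=1$ gives the sign.
\end{proof}

\subsection{The integrand}

Let $H$ be the Kontsevich integral of one upward strand $x$ encircled by $U$,
with the legs on $U$ symmetrised and labelled $k$. On a strand, $e^k$ denotes
$\sum k^j/j!$, where $k^j$ is a row of $j$ edges ending in $k$-legs.

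\begin{theorem}[{\cite[Theorem 4]{BLT}}]\label{hopf}
$H=\nu(k)\,e^k$ in $\CA(\uparrow_x;\uk)$.
\end{theorem}

A proof is given in Section \ref{hopfsect}.

\begin{definition}
A matrix $W$ over $\Q[[k]]$ is {\bf Hermitian} if $W_{ij}(k)=W_{ji}(-k)$. A
{\bf Gaussian} with Hermitian matrix $W$ is an element
$\exp(Q+V)\in\CB(X,k)$ of the following form.
\begin{enumerate}
\item $Q=\frac12\sum_{i,j}(\text{the strut from $x_i$ to $x_j$ labelled }W_{ij})$.
\item $V=\sum_{m\geq1}V_m$, where $V_m$ is a finite combination of connected
generating diagrams with $m$ trivalent vertices.
\end{enumerate}
\end{definition}

The normalisation of $Z$ used for surgery is $\Zc(T\cup U)=N\circ Z(T\cup U)$.
Here $N$ is the product of $Z(U)^{\otimes\mu}$ with the $\mu$-fold parallel of
$Z(U)$, where $Z(U)$ is regarded as an element of $\CA(\uparrow)$. All that
matters is that $N$ is group-like, has no $k$-legs, and has no degree one part.

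\begin{lemma}\label{integrand}
The element $\sigma\Zc(T\cup U)\in\CB(X,\uk)$ is represented by $\nu(k)F$, where
$F=\exp(Q+V)$ is a Gaussian with matrix $W(e^k)$, and all labels of $V$ lie in
$\Q[e^k,e^{-k}]$.
\end{lemma}

\begin{proof}
By Theorem \ref{hopf} and (Z3), $Z(H_w)$ is $\nu(k)$ times the element $e^k_w$
which has $e^k$ on each upward strand and $e^{-k}$ on each downward strand. So by
\eqref{pres} we may take
\[
F=\sigma\bigl(N\circ Z(T_1)\circ(1\otimes e^k_w)\circ Z(T_2)\bigr).
\]
We regard $F$ as an element of $\CB(X,k)$, without link relations. All four
factors are group-like, so $\log F$ is a series of connected diagrams.

By STU, $e^kye^{-k}$ is the leg $y$ with label $e^k$. Use this to move every
$e^{\pm k}$ to the end of its strand. There they cancel, because the end has
height zero. Hence $\chi F$ is obtained from $N\circ Z(T_1)\circ Z(T_2)$ by giving
the leg at each point $p$ the label $e^{h(p)k}$.

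Let $\CP_d\subset\CB(X,k)$ consist of the finite combinations of generating
diagrams of gd-degree $d$ with labels in $\Q[e^k,e^{-k}]$. Let $D$ be such a
diagram, but with its legs on the strands, and let $D^\flat$ be $D$ with the
strands erased. By STU, $D-\chi D^\flat$ is a finite combination of diagrams of
the same kind, with one leg fewer and one trivalent vertex more. By induction on
the number of legs, $\sigma D$ lies in $\CP_d$, and it equals $D^\flat$ plus
diagrams with more trivalent vertices.

Thus $F\in1+\prod_{d\geq1}\CP_d$. As $\CP_d\CP_{d'}\subset\CP_{d+d'}$, we get
$\log F\in\prod_{d\geq1}\CP_d$. Projecting onto the span of the connected
diagrams fixes $\log F$, and removes the disconnected generating diagrams from
this expression. A connected diagram with $m$ trivalent vertices has at most
$m+2$ legs, so only finitely many occur for each $m$.

Struts occur only for $d=1$, where $\log F$ agrees with $F$. By (Z1), a crossing
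$(p,q)$ contributes $\frac12\sgn(p,q)$ times the strut from $p$ to $q$ labelled
$e^{(h(q)-h(p))k}$. Each crossing gives two ordered pairs, so these
contributions add up to $Q$.
\end{proof}

\section{The LMO invariant}\label{lmosect}

Fix $n\geq1$. Let $\CB_{\leq n}(k)$ be the finite-dimensional quotient of $\CB(k)$
by the diagrams of degree greater than $n$. For a diagram $D$ in $\CB(X,k)$, let
$\langle D\rangle\in\CB_{\leq n}(k)$ be the sum over all ways of joining its
$X$-legs in pairs of equal colour. Each circle without vertices which arises is
replaced by a factor $-2n$.

The {\bf LMO integral} $\int^{(n)}$ is the linear map which sends $D$ to
$\langle D\rangle$ if $D$ has exactly $2n$ legs of each colour, and to zero
otherwise. It does not touch the $k$-legs, so it respects their link relations
and commutes with multiplication by $\nu(k)$.

\begin{definition}\label{lmodef}
Let $\sigma_\pm$ be the numbers of positive and negative eigenvalues of
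$\Lambda$, and let $U_\pm$ be a single unknotted strand with framing $\pm1$. Put
\[
Z_n^{LMO}(M,K)=\frac{\int^{(n)}\sigma\Zc(T\cup U)}
{\bigl(\int^{(n)}\sigma\Zc(U_+)\bigr)^{\sigma_+}
 \bigl(\int^{(n)}\sigma\Zc(U_-)\bigr)^{\sigma_-}} .
\]
The invariant $Z^{LMO}(M,K)$ has constant term $1$, and its degree $n$ part is
that of $Z_n^{LMO}(M,K)$.
\end{definition}

This is the definition used in \cite[Section 6]{K}. For its relation to the
original form in \cite{LMO}, see \cite[Lemma 1.1]{A3}.

We now remove the restriction on the number of legs. Define a linear map
\[
I_s:\CB(X,k)\to\CB_{\leq n}(k)[[s]],\qquad
I_s(D)=s^p\langle D\rangle\quad\text{if $D$ has $2p$ legs coloured by $X$},
\]
with $I_s(D)=0$ if the number of such legs is odd. Only diagrams of degree at
most $n+p$ contribute to the coefficient of $s^p$, so $I_s$ is defined on series.

\begin{lemma}\label{top}
For every $F\in\CB(X,k)$, the series $I_s(F)$ is a polynomial in $s$ of degree at
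most $n\mu$. Its coefficient of $s^{n\mu}$ is $\int^{(n)}F$.
\end{lemma}

\begin{proof}
It suffices to show that $\langle D\rangle=0$ when some colour $x$ occurs on
$2m>2n$ legs. Pairing the other colours first, we may suppose that $x$ is the
only colour. We may also suppose that $D$ has at most $2n$ vertices besides its
$x$-legs, since otherwise the result has degree greater than $n$.

Suppose $D$ is the union of a diagram $D'$ and a strut with both ends coloured
$x$. In a pairing, this strut either closes into a circle, or is inserted in one
of two directions into one of the $m-1$ arcs of a pairing of $D'$. So
\[
\langle D\rangle=\bigl(-2n+2(m-1)\bigr)\langle D'\rangle .
\]
This vanishes if $m=n+1$, and for larger $m$ we use induction.

If there is no such strut, each of the $2m$ legs is adjacent to one of the other
vertices, of which there are at most $2n$. Then two $x$-legs meet at a trivalent
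vertex, and $D=0$ by AS.
\end{proof}

\section{The surgery formula}\label{surgsect}

Let $\exp(Q+V)$ be a Gaussian, and let $G$ be any Hermitian matrix. Join the
$X$-legs of the terms of $\exp V$ in pairs in all ways, now regardless of colour.
Label each new arc from an $x_i$-leg to an $x_j$-leg by $G_{ij}$. As $G$ is
Hermitian, the direction of the arc does not matter. Let $C_V(G)$ be the sum of
the resulting terms which are connected and non-empty.

By condition (2) on $V$, the series $C_V(G)$ has finitely many generating
diagrams in each gd-degree, and none in gd-degree zero.

\begin{theorem}[Surgery formula]\label{gauss}
Let $F=\exp(Q+V)$ be a Gaussian whose matrix $W$ has invertible constant term
$\Lambda$. Then, in $\CB_{\leq n}(k)$,
\[
\int^{(n)}F=\det(-\Lambda)^n\,
\exp\Bigl(\omega\Bigl(-\frac12\log\frac{\det W}{\det\Lambda}\Bigr)
+C_V(-W^{-1})\Bigr).
\]
\end{theorem}

\begin{proof}
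A pairing of a term of $\exp(Q+V)$ gathers its factors into connected clusters,
and its contribution to $I_s(F)$ is the product of theirs. By the exponential
formula, $I_s(F)$ is the exponential of the sum of the connected contributions.
These are of two kinds.

\emph{Clusters made only of struts.} Such a cluster is a cycle. There are
$2^{p-1}(p-1)!$ ways of joining $p$ struts into a cycle, and they occur in
$\exp Q$ with coefficient $1/(2^pp!)$. So the total is a circle labelled by
\[
\sum_{p\geq1}\frac{s^p}{2p}\tr W^p=-\frac12\log\det(1-sW).
\]
The part of this label which is constant in $k$ gives a bare circle, and is
multiplied by $-2n$. The rest gives wheels. The contribution is therefore
\[
n\log\det(1-s\Lambda)
+\omega\Bigl(-\frac12\log\frac{\det(1-sW)}{\det(1-s\Lambda)}\Bigr).
\]

\emph{Clusters containing a term of $V$.} Here the legs of the terms of $V$ are
joined in pairs by chains of struts. The choices of positions and directions for
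the struts cancel their coefficient in $\exp Q$. So chains of $p$ struts from an
$x_i$-leg to an $x_j$-leg contribute the label $s^{p+1}(W^p)_{ij}$. Summing over
$p\geq0$, the total is $C_V\bigl(s(1-sW)^{-1}\bigr)$.

Put $u=1/s$. Combining the two kinds,
\begin{equation}\label{key}
u^{n\mu}I_{1/u}(F)=\det(u-\Lambda)^n
\exp\Bigl(\omega\Bigl(-\frac12\log\frac{\det(u-W)}{\det(u-\Lambda)}\Bigr)
+C_V\bigl((u-W)^{-1}\bigr)\Bigr).
\end{equation}
In $\CB_{\leq n}(k)$ the exponential is a polynomial in finitely many Taylor
coefficients, with respect to $k$, of $\det(u-W)/\det(u-\Lambda)$ and of the
entries of $(u-W)^{-1}$. Each of these is a rational function of $u$ whose
denominator is a power of $\det(u-\Lambda)$. So the right side of \eqref{key} is
a rational function of $u$, regular at $u=0$.

By Lemma \ref{top}, the left side is a polynomial in $u$ with constant term
$\int^{(n)}F$. We have shown that the two sides have the same expansion in powers
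of $s$, so they are the same rational function. Set $u=0$.
\end{proof}

\section{Rozansky's rationality conjecture}\label{ratsect}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{gauss} to the Gaussian of Lemma \ref{integrand}. As $\Lambda$
is unimodular, $\det(-\Lambda)=(-1)^{\sigma_+}$. With Lemma \ref{alex}, this
gives
\[
\int^{(n)}\sigma\Zc(T\cup U)
=(-1)^{n\sigma_+}\,Wh(M,K)\,\exp C_V\bigl(-W(e^k)^{-1}\bigr).
\]
By (Z1) and (Z2), $\sigma\Zc(U_\pm)$ is a Gaussian with matrix $(\pm1)$ and no
$k$-legs. The same theorem gives
$\int^{(n)}\sigma\Zc(U_\pm)=(\mp1)^n\exp C_\pm$, where $C_\pm$ is a series of
connected trivalent graphs which does not depend on $n$. The signs cancel in
Definition \ref{lmodef}. So $Z_n^{LMO}(M,K)$ is the truncation of
$Wh(M,K)\exp r$, where
\[
r=C_V\bigl(-W(e^k)^{-1}\bigr)-\sigma_+C_+-\sigma_-C_- .
\]
This holds for every $n$, and hence $Z^{LMO}(M,K)=Wh(M,K)\exp r$.

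The series $r$ consists of connected generating diagrams, finitely many in each
gd-degree. It remains to inspect the labels. Since $V$ has no struts, an edge of
one of these diagrams contains at most one of the joining arcs. Its label is
therefore a Laurent polynomial in $e^k$, multiplied by at most one entry of
$W(e^k)^{-1}$. By Cramer's rule and Lemma \ref{alex}, these entries lie in
$L_{(M,K)}$. That space contains $1$ and is closed under multiplication by
Laurent polynomials in $e^k$, so it contains every label.
\end{proof}

\begin{remark}
The one-loop part of the result is the Melvin--Morton--Rozansky formula in a
homology sphere. When there are no $k$-legs, Theorem \ref{gauss} is the
comparison of the LMO and Aarhus integrals \cite[Proposition 1.3]{A3} for
group-like integrands. Both are thus consequences of the calculation.
\end{remark}

\section{The Hopf link}\label{hopfsect}

This section proves Theorem \ref{hopf} from (Z1)--(Z4). It is independent of the
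preceding arguments, and a reader content to quote \cite{BLT} may omit it. The
first subsection is the ``$1+1=2$'' argument of \cite{BLT}. The double of the
$+1$-framed unknot is used in \cite{BLT} and \cite[Section 11.4]{CDM}. Our
addition is to compare it with the double of the $-1$-framed unknot. The use of a
Lie algebra to find the coefficients of the wheels goes back to \cite{BGRT}.

Write $x\cdot k$ for the strut with ends $x$ and $k$, so that
$\chi_xe^{x\cdot k}=e^k$. We use the following consequence of AS and IHX:
attaching a new edge next to each leg of a uni-trivalent diagram in turn, and
summing, gives zero. We call this {\bf invariance}. It shows that in $\CB(x,k)$
the link relations for $x$ and for $k$ coincide. So we may regard $H$ as an
element of $\CB(x,\uk)=\CB(\underline x,\uk)$.

\subsection{Wheeling}

Define the {\bf excess} of a diagram to be its degree minus its number of
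$k$-legs. All the relations respect this grading. A connected diagram with $j$
legs coloured $x$ and first Betti number $l$ has excess $j+l-1$. By AS, the only
non-zero connected diagrams of excess at most zero are $k\cdot k$, $x\cdot k$ and
the even wheels in $k$. By (Z1), the two struts occur in $H$ with coefficients
$0$ and $1$. So by (Z2), $H$ has no terms of negative excess, and its part of
excess zero is $\Omega(k)e^k$, where
\[
\Omega=\exp\sum_{j\geq1}a_{2j}\omega_{2j}
\]
for some rational numbers $a_{2j}$.

Doubling the circle gives two circles $y,z$ in a row on the strand. Apply (Z1)
and (Z3), and take the terms of excess zero, counting the $y$- and $z$-legs as
$k$-legs. We get
\begin{equation}\label{oneone}
\Omega(y+z)\,e^{y+z}=\Omega(y)\,\Omega(z)\,e^ye^z
\quad\text{in }\CA(\uparrow_x;\underline y,\underline z).
\end{equation}

Let $\partial_x$ be the operator which glues all the legs of $\Omega$ to some of
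the $x$-legs of a diagram, in all ways. It preserves degree, and its inverse is
the same operator formed from $\Omega^{-1}$. Put $\Upsilon_x=\chi_x\partial_x$.

Take $D\in\CB(y)$ and $Y\in\CB(z,k)$. Glue all the $y$- and $z$-legs of
\eqref{oneone} to all those of $D$ and $Y$. By invariance, link relations for $y$
go to zero, and link relations for $z$ go to link relations for $k$. The result
is the identity
\[
\Upsilon_x\bigl(D(x)Y(x,k)\bigr)=\Upsilon_x(D)\,\Upsilon_x(Y)
\quad\text{in }\CA(\uparrow_x;\uk).
\]
Hence $\Upsilon=\Upsilon_x\Upsilon_k$ is an isomorphism from
$\CB(\underline x,\uk)$ to the space of diagrams on two circles. It turns
multiplication by $D(x)$ into connected sum with $\Upsilon_xD$ on the circle $x$,
and likewise for $k$.

\subsection{Two framings}

Write the Kontsevich integral of the zero-framed positive Hopf link as
$\Upsilon S$. For $\epsilon=\pm1$, write that of the $\epsilon$-framed unknot as
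$\chi G_\epsilon$. Double this unknot, and reverse one component if
$\epsilon=-1$. The result is the positive Hopf link with both framings equal to
$\epsilon$. By (Z3), its Kontsevich integral is $\chi G_\epsilon(x+\epsilon k)$.

We apply $\Upsilon^{-1}$ to this. The terms of $\Omega$ have even numbers of legs,
so $\partial_k$ acts on a series in $x+\epsilon k$ just as $\partial_x$ does. Also
$c=\Upsilon_x(x\cdot x+v)$, where $v$ is a multiple of the theta graph. So (Z4)
gives
\[
e^{\epsilon v}\,e^{\epsilon(x\cdot x+k\cdot k)/2}\,S
=(\partial_x^{-2}G_\epsilon)(x+\epsilon k).
\]
Now
$\frac\epsilon2(x\cdot x+k\cdot k)
=\frac\epsilon2(x+\epsilon k)\cdot(x+\epsilon k)-x\cdot k$.
Hence there are $E_+,E_-\in\CB(x)$ with
\begin{equation}\label{two}
S=e^{x\cdot k}E_+(x+k)=e^{x\cdot k}E_-(x-k)\quad\text{in }\CB(x,\uk).
\end{equation}

The terms of \eqref{two} without $k$-legs give $E_+=E_-$. Call this series $E$.
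Next take the terms with exactly two $k$-legs and join those two legs, sending a
bare circle to zero. This operation kills the link relations, by AS. Apply it to
\[
e^{x\cdot k}\bigl(E(x+k)-E(x-k)\bigr)=0 .
\]
Every term in the bracket has an odd number of $k$-legs. So one of the two legs
comes from the bracket and the other from a strut $x\cdot k$. The result is $2E$
with each diagram multiplied by its number of legs. Therefore $E$ has no legs,
and $S=Ee^{x\cdot k}$.

Observe that $\partial_ke^{x\cdot k}=\Omega(x)e^{x\cdot k}$. Deleting the
component $k$ from the Hopf link thus gives $Z(U)=\Upsilon_x(E\,\Omega(x))$. By
(Z4), $\Upsilon S$ is the connected sum of $Z(U)$ and $H$ along $x$. Dividing $S$
by $E\,\Omega(x)$, which has constant term $1$, we obtain
\[
H=\partial_x\partial_k\bigl(\Omega(x)^{-1}e^{x\cdot k}\bigr)
=\partial_xe^{x\cdot k}=\Omega(k)\,e^{x\cdot k}.
\]

\subsection{The coefficients}

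It remains to show that $\Omega=\nu$. Use the weight system of
$\mathfrak{su}(2)$, regarded as Euclidean $\R^3$ with the vector product. For a
vector $k$ of length $\rho$, the wheel $\omega_{2j}$ has the value
$2(i\rho)^{2j}$. So $\Omega$ has the value
$f(\rho)=\exp\bigl(2\sum a_{2j}(i\rho)^{2j}\bigr)$.

Evaluate \eqref{oneone} with the trivial or the two-dimensional representation on
the strand. Average over rotations of $y$ and of $z$ separately, which kills the
link relations. We find that both $\phi=f$ and $\phi=f\cos(\rho/2)$ satisfy
\[
\int_{SO(3)}\phi(|y+gz|)\,dg=\phi(|y|)\,\phi(|z|).
\]
The terms quadratic in $z$ say that $\phi$ is an eigenfunction of the Laplacian
of $\R^3$. That is, $(\rho\phi)''$ is a constant multiple of $\rho\phi$. Since
$\phi(0)=1$, there are constants $\alpha,\beta$ with
\[
f=\frac{\sin\alpha\rho}{\alpha\rho},\qquad
f\cos\frac\rho2=\frac{\sin\beta\rho}{\beta\rho}
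\]
as power series. The coefficients of $\rho^2$ and $\rho^4$ give
$\beta^2=\alpha^2+\frac34$ and $\beta^4=\alpha^4+\frac52\alpha^2+\frac5{16}$,
whence $\alpha^2=\frac14$. Putting $\xi=i\rho$, we conclude that
\[
\sum a_{2j}\xi^{2j}=\frac12\log\frac{\sinh(\xi/2)}{\xi/2}.
\]
So $\Omega=\nu$, and Theorem \ref{hopf} is proved. \qed

\end{document}
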